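\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dec}{\operatorname{dec}}

\begin{document}
\title{Universal chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph that contains every $n$-vertex chordal graph as an induced subgraph must have at least $2^{n/4-o(n)}$ vertices, and a theorem of Bonamy, Esperet, Groenland and Scott shows that this counting bound can be attained. We determine what happens when the host graph must itself be chordal. Exponential size still suffices, but the exponent changes: the smallest such host has $2^{cn+o(n)}$ vertices, where $c=(3-2\sqrt2)\log_23=0.2719\ldots$.
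\end{abstract}

\section{Introduction}

Let $\mathcal C$ be a class of graphs. A graph is \emph{$n$-universal} for $\mathcal C$ if every $n$-vertex member of $\mathcal C$ occurs in it as an induced subgraph. The study of such graphs goes back to Rado~\cite{Rado} and Moon~\cite{Moon}, and the main question is how few vertices they can have. There is always a lower bound by counting: a graph with $N$ vertices has at most $N^n$ labelled induced subgraphs of order $n$. For the class of all graphs this gives $N\ge 2^{(n-1)/2}$, which Alon~\cite{Alon} proved to be asymptotically exact. Bonamy, Esperet, Groenland and Scott~\cite{BEGS} later showed that the counting bound is correct up to a factor $2^{o(n)}$ for every hereditary class.

These constructions have a drawback: the universal graph usually loses the property that defines $\mathcal C$. A universal graph for $\mathcal C$ is called \emph{faithful} if it belongs to $\mathcal C$. For sparse classes, faithfulness is known to be expensive. The smallest tree containing all $n$-vertex trees has $n^{\Theta(\log n)}$ vertices~\cite{GL,CGC}, and Bergold, Ir\v{s}i\v{c}, Lauff, Orthaber, Scheucher and Wesolek~\cite{BILOSW} showed that faithful universal graphs for planar graphs need exponentially many vertices. Bastide, Esperet, Groenland, Hilaire, Rambaud and Wesolek~\cite{BEGHRW} have since studied the problem for many other sparse classes.

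For dense classes the counting bound is already exponential, and one can ask whether faithfulness costs anything at all. The case that has attracted most attention is that of posets and comparability graphs. Here the question comes from Hamkins~\cite{Hamkins}, and the counting bound is $2^{n/4-o(n)}$. The easy upper bound $2^n$ was recently lowered to $2^{2n/3+o(n)}$ by Bastide, Groenland and Nenadov~\cite{BGN}, and then to $2^{n/2+o(n)}$ by Balogh, Garcia and Sales~\cite{BGS}.

In this paper we settle the corresponding problem for another classical family of perfect graphs. A graph is \emph{chordal} if it has no induced cycle of length at least four. Let $f(n)$ be the least number of vertices in a chordal graph that is $n$-universal for chordal graphs. Bender, Richmond and Wormald~\cite{BRW} proved that almost all chordal graphs are \emph{split}, meaning that their vertices can be divided into a clique and an independent set. In particular there are $2^{n^2/4+O(n)}$ labelled chordal graphs of order $n$. Counting, and taking the disjoint union of all these graphs, gives
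\[
2^{n/4-O(1)}\le f(n)\le 2^{n^2/4+O(n)},
\]
and we are not aware of any better bounds in the literature.

There are good reasons to expect the lower bound to be the truth. By \cite{BEGS}, its exponent is correct if we drop the requirement that the host be chordal. It is also correct if we only ask for almost all chordal graphs. Indeed, Alstrup, Kaplan, Thorup and Zwick~\cite{AKTZ} constructed an $n$-universal graph for bipartite graphs with $O(2^{n/4})$ vertices. Taking its bipartite double cover and making one side a clique gives a split graph that contains every $n$-vertex split graph. Our main result is that $f(n)$ is exponential in $n$, but with a larger exponent.

\begin{thm}\label{thm:main}
We have\footnote{All logarithms are to base $2$, and asymptotic notation refers to $n\to\infty$ with all other parameters fixed.} $f(n)=2^{cn+o(n)}$, where
\[
c=\frac{\log3}{(1+\sqrt2)^2}=0.2719\ldots.
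\]
\end{thm}

The letter $c$ denotes this constant throughout. The lower bound uses only the two shortest forbidden cycles, and it comes with a good error term.

\begin{thm}\label{thm:lower}
If a graph has no induced cycle of length four or five and is $n$-universal for chordal graphs, then it has $\Omega(2^{cn}/n)$ vertices.
\end{thm}

\subsection{Discussion and proof outline}

It is helpful to regard a vertex of an $N$-vertex host as a \emph{label} of $\log N$ bits. Suppose that we wish to record an $a\times b$ matrix, with $h$ bits in each entry, using one label for each row and one for each column. Following Moon~\cite{Moon}, we can give each entry to either its row or its column. A balanced division leads to labels of about $hab/(a+b)$ bits, and this is best possible. For split graphs we have $h=1$ and $a+b=n$, which explains the exponent $1/4$.

Now take a clique of order $a$, and attach to it $b$ paths with $\ell$ vertices each, so that the neighbourhoods in the clique shrink as we move along a path. This graph is chordal. It is described by an $a\times b$ matrix with $\ell+1$ possible values in each entry. The point is that in a chordal host, once the clique and the last vertex of a path have been placed, there are very few possibilities for the neighbourhoods of the other vertices on that path. Their labels are therefore wasted, and the matrix has to be recorded by only $a+b$ labels. Optimizing subject to $a+\ell b=n$ gives the exponent
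\[
\frac{\log(\ell+1)}{(1+\sqrt\ell)^2}.
\]
For $\ell=1,2,3,4$ this is approximately $0.250$, $0.272$, $0.268$, $0.258$. The best choice is $\ell=2$, and we use it to prove Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

For the upper bound, we first need a supply of chordal hosts. Every chordal graph can be described by a rooted forest on its vertex set, together with a subtree hanging from each vertex. In Section~\ref{sec:host} we show how to obtain a chordal host from any labelling in which each vertex carries a \emph{letter}, and the label of a vertex lists the letters of all its ancestors. Thus whatever we write in a letter has to be paid for again by every descendant.

We then divide the forest into two parts. The \emph{trunk} consists of the vertices with many descendants. It has few leaves, so all adjacencies inside it are cheap to describe. The remaining vertices form \emph{twigs} of bounded size, and nearly all the information lies between the trunk and the twigs. We must share this information between the two sides, and show that no shape of twig is worse than a path.

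Two difficulties arise here. The first is that a bit stored at a branching vertex of a twig is charged to all the leaves below it. We deal with this by measuring information by conditional entropy, so that its total along a path of $\ell$ vertices is at most $\log(\ell+1)$ per trunk vertex, and by filling each twig greedily from the bottom. The second difficulty is that this only bounds the load of an \emph{average} trunk vertex. To control all of them, we refine the trunk into boundedly many parts by an energy increment argument. This step is a weak form of Szemer\'edi's regularity lemma~\cite{Sze}, which was applied to labelling problems in \cite{BEGS,BGS}. The details are in Section~\ref{sec:upper}. We remark that Munro and Wu~\cite{MW} used tree representations to store a chordal graph in $n^2/4+o(n^2)$ bits. In their setting, however, the bits do not have to be distributed among the vertices.

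\section{Nested neighbourhoods}\label{sec:lower}

A vertex is \emph{simplicial} if its neighbourhood is a clique. A simplicial vertex lies on no induced cycle of length at least four, so adding one to a chordal graph keeps it chordal. We write $N(y)$ for the neighbourhood of a vertex $y$. The lower bound rests on the following observation.

\begin{lem}\label{lem:nested}
Let $U$ be a graph with no induced cycle of length four or five, let $K$ be a clique in $U$, and let $z\notin K$. Suppose that $y,y'\notin K$ are neighbours of $z$, and that both are adjacent to every vertex of $N(z)\cap K$. Then one of the sets $N(y)\cap K$ and $N(y')\cap K$ contains the other.
\end{lem}

\begin{proof}
If not, there are $x,x'\in K$ with $x\in N(y)\setminus N(y')$ and $x'\in N(y')\setminus N(y)$. By assumption, neither $x$ nor $x'$ is adjacent to $z$. If $y$ and $y'$ are adjacent, then $x,x',y',y$ is an induced cycle of length four. Otherwise $x,x',y',z,y$ is an induced cycle of length five.
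\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $b=\lfloor n/(2+\sqrt2)\rfloor$ and $a=n-2b$. For each matrix $M\in\{0,1,2\}^{a\times b}$, we define an $n$-vertex graph $G_M$. It consists of a clique $x_1,\dots,x_a$ and disjoint edges $y_1z_1,\dots,y_bz_b$, together with the edges $x_iy_j$ for which $M_{ij}\ge1$ and the edges $x_iz_j$ for which $M_{ij}=2$. Each $z_j$ is simplicial, and each $y_j$ is simplicial once $z_j$ has been deleted. So $G_M$ is chordal.

Let $U$ be a host as in the theorem, with $N$ vertices, and fix an induced embedding of each $G_M$ into $U$. Say that two matrices are equivalent if their embeddings agree on all the $x_i$ and all the $z_j$. There are at most $N^{a+b}$ equivalence classes.

Consider one class, and let $K$ be the common image of $\{x_1,\dots,x_a\}$. All matrices in the class have their entries equal to $2$ in the same positions. For each $j$, Lemma~\ref{lem:nested} applies to the common image of $z_j$ and any two images of $y_j$. It shows that the sets $\{i:M_{ij}\ge1\}$ form a chain as $M$ ranges over the class. Hence there are at most $a+1$ possibilities for each column, and the class has at most $(a+1)^b$ members.

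It follows that $3^{ab}\le N^{a+b}(a+1)^b$. Since $ab/(a+b)=n/(1+\sqrt2)^2-O(1)$, we obtain
\[
N\ge \frac{3^{ab/(a+b)}}{a+1}=\Omega(2^{cn}/n).\qedhere
\]
\end{proof}

\section{Addresses and tests}\label{sec:host}

Chordal graphs are exactly the intersection graphs of subtrees of a tree~\cite{Gavril}. In this section we prove the two directions of this classical fact in the forms that we need. We draw rooted forests with their roots at the top. A \emph{downward path} is a sequence of vertices in which each is a child of the previous one. Every vertex counts as its own ancestor and its own descendant.

\begin{lem}\label{lem:forest}
For every chordal graph $G$ there is a rooted forest $T$ on $V(G)$ with the following properties.
\begin{enumerate}
\item[(1)] Every edge of $G$ joins a vertex to one of its descendants.
\item[(2)] Let $S_v$ consist of $v$ and those descendants of $v$ that are adjacent to $v$ in $G$. If $u\in S_v$ and $u\ne v$, then the parent of $u$ lies in $S_v$.
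\end{enumerate}
\end{lem}

\begin{proof}
By a theorem of Dirac~\cite{Dirac}, every nonempty chordal graph has a simplicial vertex $x$. By induction, take a suitable forest for $G-x$. If $x$ is isolated, add it as a new root. Otherwise, by (1), the clique $N(x)$ lies on a downward path. Add $x$ as a child of the lowest vertex $w$ of this clique. Every $v\in N(x)$ is then an ancestor of $x$ and satisfies $w\in S_v$, so both properties are preserved.
\end{proof}

\begin{defn}
Let $\Sigma$ be a set, whose elements we call \emph{letters}. A \emph{label} consists of a finite sequence of letters, called its \emph{address}, and a subset of $\Sigma$, called its \emph{test}. For a finite set $\mathcal L$ of labels, we define a graph $U(\mathcal L)$ on the vertex set $\mathcal L$. Two distinct labels are adjacent if the address of one is obtained from the address of the other by appending zero or more letters, all of which belong to the test of the latter.
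\end{defn}

\begin{lem}\label{lem:chordal}
The graph $U(\mathcal L)$ is always chordal.
\end{lem}

\begin{proof}
By induction, it is enough to show that a label $\lambda$ with a longest address is simplicial. Let $\lambda_1,\lambda_2$ be two neighbours of $\lambda$. Their addresses are prefixes of the address of $\lambda$, so we may assume that the address of $\lambda_2$ extends that of $\lambda_1$. The letters in this extension are among those that must be appended to reach $\lambda$ from $\lambda_1$. They therefore belong to the test of $\lambda_1$, and $\lambda_1$ is adjacent to $\lambda_2$.
\end{proof}

The next lemma tells us how to embed a given chordal graph into such a host. Note that the test of $v$ only has to behave correctly on the children of vertices of $S_v$. This freedom will be important.

\begin{lem}\label{lem:embed}
Let $G$ and $T$ be as in Lemma~\ref{lem:forest}. Give the vertices distinct letters $\sigma(u)$, and choose sets $\tau(v)\subseteq\Sigma$ such that
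\begin{equation}\label{eq:test}
\sigma(u)\in\tau(v)\iff u\in S_v\qquad\text{whenever the parent of $u$ lies in $S_v$.}
\end{equation}
Let $\lambda(v)$ be the label with test $\tau(v)$ whose address lists the letters on the downward path from a root to $v$. Then $\lambda$ is an induced embedding of $G$ into $U(\mathcal L)$, for any $\mathcal L$ containing all the labels $\lambda(v)$.
\end{lem}

\begin{proof}
Since the letters are distinct, $\lambda$ is injective, and the address of $\lambda(u)$ extends that of $\lambda(v)$ exactly when $u$ is a descendant of $v$. So we only need to consider the case where there is a downward path $v,u_1,\dots,u_\ell=u$ with $\ell\ge1$. If $u\in S_v$, then all the $u_j$ lie in $S_v$, and all their letters belong to $\tau(v)$. If $u\notin S_v$, then the first $u_j$ outside $S_v$ has its parent in $S_v$, so its letter does not belong to $\tau(v)$.
\end{proof}

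\section{Trunks and twigs}\label{sec:upper}

We now turn to the upper bound in Theorem~\ref{thm:main}. The following lemma shares the information between the trunk $A$ and the set $B$ of twig vertices. One should think of $P(u)$ as the set of trunk vertices whose subtrees reach the parent of $u$, and of $Q(u)$ as the set of those whose subtrees go on to reach $u$. We write $[n]=\{1,\dots,n\}$, and $|s|$ for the length of a binary string $s$.

\begin{lem}\label{lem:share}
Fix $\eps>0$ and $k\in\mathbb N$, and let $n$ be sufficiently large. Then there is a function $\dec$, from pairs of binary strings to $\{0,1\}$, with the following property.

Let $[n]=A\cup B$ be a partition, and let $F$ be a rooted forest on $B$ whose downward paths have at most $k$ vertices. For $u\in B$, let $Q(u)\subseteq P(u)\subseteq A$ be sets such that $P(u')=Q(u)$ whenever $u'$ is a child of $u$. Then there are binary strings $s_1,\dots,s_n$ such that:
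\begin{enumerate}
\item[(1)] for $u\in B$ and $v\in P(u)$, we have $\dec(s_u,s_v)=1$ if and only if $v\in Q(u)$;
\item[(2)] $|s_v|\le(c+\eps)n$ for every $v\in A$;
\item[(3)] $|s_{u_1}|+\dots+|s_{u_\ell}|\le(c+\eps)n$ for every downward path $u_1,\dots,u_\ell$ in $F$.
\end{enumerate}
\end{lem}

We postpone the proof to Section~\ref{sec:share}, and first show how the lemma gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from Theorem~\ref{thm:lower}. For the upper bound, fix $\eps>0$, choose $k$ with $(ek)^{1/k}\le2^\eps$, and let $\dec$ be given by Lemma~\ref{lem:share}. Our letters are the integers $u\in[n]$, and the pairs $(u,s)$ where $u\in[n]$ and $s$ is a binary string. We will assign labels to the vertices of every $n$-vertex chordal graph, and then count how many labels are ever used.

Let $G$ be such a graph, and let $T$ be the forest from Lemma~\ref{lem:forest}. We use the heavy path idea of Sleator and Tarjan~\cite{ST} to name the vertices. That is, we identify $V(G)$ with $[n]$ by numbering the vertices in depth-first preorder, always visiting a child with the most descendants first. The numbers along a downward path are increasing. They increase by exactly one at each step, except at steps where the number of descendants drops by at least half. So every downward path is a union of at most $1+\log n$ intervals of $[n]$, and can be described with $O(\log^2n)$ bits.

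Let $A$ be the set of vertices with more than $k$ descendants, and let $B=[n]\setminus A$. Ancestors of vertices in $A$ lie in $A$, and descendants of vertices in $B$ lie in $B$. For $u\in B$, let
\[
P(u)=\{v\in A:\text{$u$ has a parent, which lies in $S_v$}\},\qquad Q(u)=\{v\in A:u\in S_v\}.
\]
These sets and the forest $F=T[B]$ satisfy the assumptions of Lemma~\ref{lem:share}, so we obtain strings $s_1,\dots,s_n$. Put $\sigma(u)=u$ for $u\in A$, and $\sigma(u)=(u,s_u)$ for $u\in B$.

Next we define the tests. For $v\in B$, let $\tau(v)$ be the set of all letters $(u,s)$ with $u\in S_v$. For $v\in A$, let $D_v$ be the set of $u\in A\setminus S_v$ whose parent lies in $S_v$, and let
\[
\tau(v)=\big([n]\setminus D_v\big)\cup\{(u,s):\dec(s,s_v)=1\}.
\]
Condition \eqref{eq:test} holds by definition if $v\in B$ or if $u,v\in A$. If $v\in A$ and $u\in B$, it is Lemma~\ref{lem:share}(1). Let $\lambda(v)$ be the labels given by Lemma~\ref{lem:embed}.

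It remains to describe each label economically, without reference to $G$. Suppose first that $v\in B$. The test of $v$ is determined by the set $S_v$, which has at most $k$ elements. The address of $v$ is determined by the path from the root to $v$, together with the strings $s_u$ of the at most $k$ vertices of $B$ at the end of this path. By Lemma~\ref{lem:share}(3), there are at most $2^{(c+\eps)n+O(\log^2n)}$ possibilities for these data.

Now suppose that $v\in A$. Then $\lambda(v)$ is determined by the path from the root to $v$, the string $s_v$ and the set $D_v$. No element $u$ of $D_v$ is an ancestor of another element $u'$. Indeed, $u$ would then lie on the path from $v$ to the parent of $u'$, and this path is contained in $S_v$. So the elements of $D_v$ have disjoint sets of descendants, each of size greater than $k$, and $|D_v|\le n/k$. There are thus at most $(ek)^{n/k}\le2^{\eps n}$ possibilities for $D_v$. By Lemma~\ref{lem:share}(2), there are at most $2^{(c+2\eps)n+O(\log^2n)}$ possibilities for $\lambda(v)$.

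Let $\mathcal L$ be the set of all labels used, as $G$ ranges over the $n$-vertex chordal graphs. For large $n$ we have $|\mathcal L|\le2^{(c+3\eps)n}$. The graph $U(\mathcal L)$ is chordal by Lemma~\ref{lem:chordal} and $n$-universal by Lemma~\ref{lem:embed}. Since $\eps$ was arbitrary, this completes the proof.
\end{proof}

\subsection{Sharing the information}\label{sec:share}

We need three preliminary lemmas for the proof of Lemma~\ref{lem:share}. For real $x,y\ge0$, define
\begin{align*}
\varphi(x,y)&=\inf_{0<p<1}\left(x\log\frac1p+y\log\frac1{1-p}\right)\\
&=(x+y)\log(x+y)-x\log x-y\log y,
\end{align*}
with the convention $0\log0=0$. The function $\varphi$ is continuous, and it satisfies $\varphi(x,y)\le x+y$ and $\varphi(tx,ty)=t\varphi(x,y)$ for $t\ge0$.

Say that a set \emph{separates} $Y$ from $Z$ if it contains $Y$ and is disjoint from $Z$. Our first lemma says that one can specify such a set without paying for the location of $Y\cup Z$. This is standard; see for example \cite{FLPS} for related constructions.

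\begin{lem}\label{lem:separate}
For all integers $x,y\ge0$ with $x+y\le n$, there is a family $\mathcal F_{x,y}$ of at most $3n2^{\varphi(x,y)}$ subsets of $[n]$ with the following property. For any disjoint $Y,Z\subseteq[n]$ with $|Y|=x$ and $|Z|=y$, some member of $\mathcal F_{x,y}$ separates $Y$ from $Z$.
\end{lem}

\begin{proof}
We may assume that $x+y>0$. A random set containing each element independently with probability $x/(x+y)$ separates a given $Y$ from a given $Z$ with probability $2^{-\varphi(x,y)}$. If we take $\lceil 2n2^{\varphi(x,y)}\rceil$ independent such sets, they all fail with probability at most $e^{-2n}$. There are at most $3^n$ pairs $(Y,Z)$, so we are done by a union bound.
\end{proof}

We fix these families once and for all. A set separating $Y$ from $Z$ can then be described with $\varphi(|Y|,|Z|)+O(\log n)$ bits, by giving the two sizes and an index. The second lemma is where the value of $c$ enters.

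\begin{lem}\label{lem:constant}
If $a,b>0$ and $a+b=n$, then $\log(\ell+1)\le cn/a+\ell cn/b$ for every integer $\ell\ge1$.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, $(a+b)(1/a+\ell/b)\ge(1+\sqrt\ell)^2$. So it suffices to show that $g(\ell)=c(1+\sqrt\ell)^2-\log(\ell+1)$ is nonnegative. We have $g(1)>0.08$, $g(2)=0$ and $g(3)>0.02$. For real $\ell\ge3$,
\[
(\ell+1)g'(\ell)=c(\ell+1)\Big(1+\frac1{\sqrt\ell}\Big)-\log e\ge c(4+\sqrt3)-\log e>0.\qedhere
\]
\end{proof}

The third lemma decides how much each twig vertex should store. It is the reason why branching twigs are no worse than paths.

\begin{lem}\label{lem:allocate}
Let $\beta,\gamma\ge0$, and let $F$ be a rooted forest on a set $B$, with weights $w(u)\ge0$. Suppose that every downward path with $\ell$ vertices has total weight at most $\beta+\gamma\ell$. Then there are numbers $\theta(u)\in[0,1]$ such that the sum of $\theta(u)w(u)$ along any downward path is at most $\beta$, and
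\[
\sum_{u\in B}(1-\theta(u))w(u)\le\gamma|B|.
\]
\end{lem}

\begin{proof}
We define numbers $m(u)$ and $t(u)$ from the leaves upwards. Let $m(u)$ be the maximum of $t(u')$ over the children $u'$ of $u$, or zero if $u$ is a leaf, and let
\[
t(u)=\min\{\beta,\,m(u)+w(u)\}.
\]
Since $m(u)\le\beta$, we have $0\le t(u)-m(u)\le w(u)$. So we can choose $\theta(u)\in[0,1]$ with $\theta(u)w(u)=t(u)-m(u)$. If $u_1,\dots,u_\ell$ is a downward path, then $m(u_j)\ge t(u_{j+1})$ for $j<\ell$, and therefore $\sum_j\theta(u_j)w(u_j)\le t(u_1)\le\beta$.

For each non-leaf $u$, select an edge to a child $u'$ with $t(u')=m(u)$. The selected edges partition $B$ into downward paths, each ending in a leaf. Let $u_1,\dots,u_\ell$ be one of these, and let $W$ be its weight. By induction from the bottom of the path,
\[
\sum_{j=1}^\ell\theta(u_j)w(u_j)=t(u_1)=\min\{\beta,W\}.
\]
Hence $\sum_j(1-\theta(u_j))w(u_j)=\max\{0,W-\beta\}\le\gamma\ell$. Summing over the paths proves the lemma.
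\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:share}]
If $A$ or $B$ is empty we can take all strings to be empty, so assume that neither is. Let $\delta=\eps/3$. By compactness, there is a finite set $\Pi\subseteq(0,1)$, depending only on $\delta$, such that for all $q,r\ge0$ with $q+r\le1$ some $p\in\Pi$ satisfies
\begin{equation}\label{eq:round}
q\log\frac1p+r\log\frac1{1-p}\le\varphi(q,r)+\delta.
\end{equation}
Let $L$ be the largest of the numbers $\log(1/p)$ and $\log(1/(1-p))$ for $p\in\Pi$.

\medskip\noindent\textbf{Step 1: the average cost.}
Write $R(u)=P(u)\setminus Q(u)$. For a nonempty set $X\subseteq A$ and for $u\in B$, let
\[
q_X(u)=\frac{|Q(u)\cap X|}{|X|},\qquad r_X(u)=\frac{|R(u)\cap X|}{|X|},\qquad w_X(u)=\varphi(q_X(u),r_X(u)).
\]
If $u_1,\dots,u_\ell$ is a downward path, then the $\ell+1$ sets $R(u_1),\dots,R(u_\ell),Q(u_\ell)$ partition $P(u_1)$. Let $z_0,\dots,z_\ell$ be their densities in $X$, and let $z=z_0+\dots+z_\ell\le1$. Since $q_X(u_j)=q_X(u_{j+1})+r_X(u_{j+1})$, the weights along the path telescope, and
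\[
\sum_{j=1}^\ell w_X(u_j)=z\log z-\sum_{j=0}^\ell z_j\log z_j\le z\log(\ell+1)\le\log(\ell+1).
\]
By Lemma~\ref{lem:constant}, we may therefore apply Lemma~\ref{lem:allocate} with $\beta=cn/|A|$ and $\gamma=cn/|B|$. We obtain numbers $\theta_X(u)\in[0,1]$ such that
\begin{equation}\label{eq:path}
\sum_{j=1}^\ell\theta_X(u_j)w_X(u_j)\le\frac{cn}{|A|}\quad\text{for every downward path }u_1,\dots,u_\ell,
\end{equation}
and
\begin{equation}\label{eq:rest}
\sum_{u\in B}(1-\theta_X(u))w_X(u)\le cn.
\end{equation}
Choose $p_X(u)\in\Pi$ satisfying \eqref{eq:round} for $q=q_X(u)$ and $r=r_X(u)$. For $v\in X$, define
\[
\cost_X(v)=\sum_{u:\,v\in Q(u)}(1-\theta_X(u))\log\frac1{p_X(u)}+\sum_{u:\,v\in R(u)}(1-\theta_X(u))\log\frac1{1-p_X(u)}.
\]
By \eqref{eq:round} and \eqref{eq:rest}, the average of $\cost_X(v)$ over $v\in X$ is at most $(c+\delta)n$.

\medskip\noindent\textbf{Step 2: refining the trunk.}
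Given a partition $\mathcal X$ of $A$ into nonempty parts, call $v\in A$ \emph{expensive} if $\cost_X(v)>(c+2\delta)n$, where $X$ is the part containing $v$. We claim that there is a partition with at most $\delta n/k$ expensive vertices, whose number of parts is bounded in terms of $\eps$ and $k$.

Define the \emph{energy} of a partition $\mathcal X$ to be
\[
\sum_{X\in\mathcal X}|X|\sum_{u\in B}\big(q_X(u)^2+r_X(u)^2\big),
\]
which lies between $0$ and $n^2$. Start with the partition $\{A\}$. As long as there are more than $\delta n/k$ expensive vertices, split every part into its expensive and its remaining vertices, discarding empty sets.

Consider one such round. Let $X'$ be the set of expensive vertices in a part $X$, and suppose that it is nonempty. The average of $\cost_X$ over $X'$ exceeds its average over $X$ by at least $\delta n$. Every summand in the definition of $\cost_X$ lies in $[0,L]$, so
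\[
\delta n\le L\sum_{u\in B}\big(|q_{X'}(u)-q_X(u)|+|r_{X'}(u)-r_X(u)|\big).
\]
Splitting $X$ therefore raises the energy by at least
\[
|X'|\sum_{u\in B}\big((q_{X'}(u)-q_X(u))^2+(r_{X'}(u)-r_X(u))^2\big)\ge|X'|\cdot\frac{\delta^2n}{2L^2},
\]
where we used the Cauchy--Schwarz inequality. So each round raises the energy by at least $\delta^3n^2/(2kL^2)$, and there are at most $2kL^2/\delta^3$ rounds. Each round at most doubles the number of parts, which proves the claim. Fix the final partition $\mathcal X$, and let $E$ be its set of expensive vertices.

\medskip\noindent\textbf{Step 3: assigning the pairs.}
Choose $\rho(1),\dots,\rho(n)\in\{0,\dots,n-1\}$ independently and uniformly at random. For $u\in B$ and $v\in X\in\mathcal X$, say that the pair $(u,v)$ \emph{belongs to $u$} if the remainder of $\rho(u)+\rho(v)$ modulo $n$ is less than $\lfloor\theta_X(u)n\rfloor$. Otherwise it \emph{belongs to $v$}. The first event has probability within $1/n$ of $\theta_X(u)$. These events are independent when $u$ is fixed and $v$ varies, and also when $v$ is fixed and $u$ varies.

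For $u\in B$ and $X\in\mathcal X$, let $Y_{u,X}$ be the set of $v\in Q(u)\cap X$ for which $(u,v)$ belongs to $u$. For $v\in X\in\mathcal X$ and $p\in\Pi$, let $Y_{v,p}$ be the set of $u\in B$ for which $v\in Q(u)$, $p_X(u)=p$, and $(u,v)$ belongs to $v$. Define $Z_{u,X}$ and $Z_{v,p}$ in the same way, with $R(u)$ in place of $Q(u)$.

We have defined $O(n)$ random sets. By Hoeffding's inequality and a union bound, we can fix $\rho$ so that all their sizes are within $n^{2/3}$ of their expectations. Since $\varphi$ is homogeneous, and uniformly continuous on $[0,1]^2$, it follows that
\begin{equation}\label{eq:ucost}
\varphi(|Y_{u,X}|,|Z_{u,X}|)=|X|\,\theta_X(u)w_X(u)+o(n)
\end{equation}
for all $u\in B$ and $X\in\mathcal X$. Also, for all $v\in X\in\mathcal X$,
\begin{equation}\label{eq:vcost}
\begin{split}
\sum_{p\in\Pi}\varphi(|Y_{v,p}|,|Z_{v,p}|)&\le\sum_{p\in\Pi}\Big(|Y_{v,p}|\log\frac1p+|Z_{v,p}|\log\frac1{1-p}\Big)\\
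&=\cost_X(v)+o(n).
\end{split}
\end{equation}
The bounds on these error terms depend only on $n$, $\eps$ and $k$.

\medskip\noindent\textbf{Step 4: the strings.}
For $u\in B$, the string $s_u$ records $u$, $\rho(u)$, and a set separating $Q(u)\cap E$ from $R(u)\cap E$. For each $X\in\mathcal X$, it also records $\lfloor\theta_X(u)n\rfloor$, $p_X(u)$, and a set separating $Y_{u,X}$ from $Z_{u,X}$.

For $v\in A$, the string $s_v$ records $v$, $\rho(v)$, the index of the part containing $v$, and whether $v\in E$. If $v\notin E$, it also records a set separating $Y_{v,p}$ from $Z_{v,p}$ for each $p\in\Pi$.

All separating sets are encoded using Lemma~\ref{lem:separate}. Each string has a bounded number of fields, so $O(\log n)$ further bits suffice to delimit them.

We compute $\dec(s_u,s_v)$ as follows, writing $X$ for the part containing $v$. If $v\in E$, we check whether $v$ lies in the first set recorded by $u$. Otherwise, the two strings tell us to whom the pair $(u,v)$ belongs. If it belongs to $u$, we check whether $v$ lies in the set recorded by $u$ for $X$. If it belongs to $v$, we check whether $u$ lies in the set recorded by $v$ for $p_X(u)$. In each case we output $1$ exactly when the answer is yes. On strings that are not of the right form, we output $0$. This function depends only on $n$, $\eps$ and $k$, and it satisfies (1).

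Property (2) follows from \eqref{eq:vcost}, because $\cost_X(v)\le(c+2\delta)n$ for $v\notin E$. Finally, let $u_1,\dots,u_\ell$ be a downward path, so that $\ell\le k$. By \eqref{eq:ucost} and \eqref{eq:path},
\[
\sum_{j=1}^\ell|s_{u_j}|\le k|E|+\sum_{X\in\mathcal X}|X|\sum_{j=1}^\ell\theta_X(u_j)w_X(u_j)+o(n)\le\delta n+cn+o(n),
\]
which gives (3).
\end{proof}

\section{Concluding remarks}

We have determined $\log f(n)$ up to an additive error of $o(n)$. The error in the lower bound is only $O(\log n)$. The error in the upper bound is much larger, because of the energy increment and the cost of describing the trunk. It would be interesting to know which is closer to the truth.

\begin{problem}
Is $f(n)\le n^{O(1)}2^{cn}$?
\end{problem}

The graphs $G_M$ in Section~\ref{sec:lower} are far from typical. There are only $3^{ab}<2^{0.2n^2}$ of them for large $n$, compared with about $2^{n^2/4}$ split graphs. So the size of a faithful universal graph can be governed by a very small part of the class. This suggests some caution in using the counting bound to predict the answer for other classes.

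Our results do not resolve the problem for posets or comparability graphs, where the best published bounds on the exponent remain $1/4$ and $1/2$. Lemma~\ref{lem:nested} fails as soon as induced cycles of length four are allowed, and our upper bound depends on the forest structure of chordal graphs. The class of perfect graphs contains both the chordal graphs and the comparability graphs, and for this class we do not even know the answer to the following question.

\begin{problem}
Is there a perfect graph with $2^{O(n)}$ vertices that contains every $n$-vertex perfect graph as an induced subgraph?
\end{problem}

\end{document}
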